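# Moment polytopes of symplectic quasifolds: all polytopes occur, and affine charts force rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prato proved that every simple convex $n$-polytope is the moment image of a compact symplectic quasifold of dimension $2n$. We remove the simplicity hypothesis and allow the acting quasitorus to be prescribed. We then prove a converse for quasifolds with affine chart groups. Under two point-set conditions, a single fixed point forces the action to be modelled everywhere on torus actions. This gives a convexity theorem in every dimension and, in dimension $2n$, a characterisation of Prato's spaces.

## 1. Introduction

Throughout, $\mathfrak d$ is a real vector space of dimension $n\ge1$. A *quasilattice* $Q\subset\mathfrak d$ is a finitely generated subgroup that spans $\mathfrak d$, and $D=\mathfrak d/Q$ is the corresponding *quasitorus*. Two definitions of quasifold are in use.

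- A *Prato quasifold* [P, §1] has charts $V/\Gamma$. Here $V\subset\mathbb R^k$ is open, connected and simply connected, and $\Gamma$ is a discrete group acting smoothly, with connected dense free locus.
- An *affine quasifold*, the "diffeological quasifold" of [IZP, KM], is a second countable diffeological space locally diffeomorphic to quotients $V/\Gamma$. Here $\Gamma\subset\mathrm{Aff}(\mathbb R^k)$ is countable and $V$ is open and invariant. Changes of charts, symplectic forms and actions are only required to be smooth.

"Compact" does not include "Hausdorff". We call a space *separated* if any two points have either the same neighbourhoods or disjoint neighbourhoods.

### Previous results

Prato [P, Theorem 3.3] showed that every **simple** $n$-polytope $\Delta\subset\mathfrak d^*$ is the moment image of an effective Hamiltonian $D$-action on a compact $2n$-dimensional quasifold. The quasilattice must contain inward normals $\nu_j$ to the facets. Her space $M(\Delta,Q,\nu)$ is a quasifold in both senses.

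For nonsimple polytopes, Battaglia and Prato [BP] and Battaglia [B] obtain $2n$-dimensional spaces that are only *stratified* by quasifolds. Again $Q$ must contain facet normals.

In the converse direction, Ishida [I], Ratiu–Zung [RZ] and Lin–Sjamaar [LS] prove convexity for compact group actions on presymplectic manifolds. They assume conditions, such as flatness or cleanness, that relate the action to the null foliation. Hoffman–Sjamaar [HS] prove a version for stacks, also assuming cleanness. In dimension $2n$, Hoffman [H] defines compact toric symplectic stacks intrinsically, proves convexity for them, and classifies them by decorated simple polytopes.

### New results

**Theorem A.** *Let $\Delta\subset\mathfrak d^*$ be any $n$-dimensional convex polytope, and let $D=\mathfrak d/Q$ be any quasitorus. There is a compact, connected, separated symplectic Prato quasifold $M$ of dimension $2n$ with an effective Hamiltonian $D$-action whose moment map $\Phi$ has image $\Delta$. The fibres of $\Phi$ are connected. Over the interior of $\Delta$, $\Phi$ is a submersion and its fibres are single orbits.*

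For example, the regular icosahedron is the moment image of an ordinary $3$-torus acting on a $6$-dimensional quasifold. The proof uses nonlinear chart groups, which Prato's definition permits. Affine chart groups behave very differently.

**Theorem B.** *Let $X$ be a compact, connected, separated symplectic affine quasifold of any dimension. Let $D$ act effectively, with closed orbits and moment map $\Phi$. The following are equivalent:*

1. *the action has a fixed point;*
2. *in some nonempty open set, the action is free outside a meagre set;*
3. *$\Phi(X)$ is a convex polytope.*

*If they hold, the action is free outside a meagre subset of $X$, and $\Phi(X)$ is the convex hull of the images of the fixed points. Moreover, $\Phi$ has connected fibres and is open onto its image.*

**Theorem C.** *If in addition $\dim X=2n$ and (1)–(3) hold, then $\Delta=\Phi(X)$ is simple. For a unique choice of inward normals $\nu_j\in Q$, the Hamiltonian $D$-space $X$ is isomorphic to $M(\Delta,Q,\nu)$. Conversely, every $M(\Delta,Q,\nu)$ satisfies these hypotheses.*

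Separatedness and closedness of orbits are automatic for torus actions on manifolds. They also hold for all the quotients $Z/N$, with $N$ a subgroup of a torus $T$, in Prato's reduction theorem [P, Theorem 3.1]. Indeed, $Z/N$ has the same open sets as the Hausdorff space $Z/\overline N$, and its orbit space is $Z/T$.

Theorem B assumes no presentation by a compact group action, no invariant metric and no cleanness. Its core is a slice theorem (Theorem 4.3), which uses no symplectic form.

The invariants in Theorem C are those of the effective case of [H], and the final gluing step is classical. What is new there is that the stated hypotheses suffice. For general smooth chart groups they do not even imply convexity (Example 6.1).

## 2. Proof of Theorem A

### 2.1. A construction

Let $P=\{\ell_j\ge0\}\subset\mathfrak d^*$ be a simple $n$-polytope, with one function $\ell_j(p)=\langle p,\nu_j\rangle-\lambda_j$ for each facet. Put $\mathfrak d_p=\operatorname{span}\{\nu_j:\ell_j(p)=0\}$. If $I$ is the set of facets containing some face, put
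$$P_I=\{p\in P:\ell_j(p)>0\text{ for }j\notin I\},\qquad \Lambda_I=\sum_{i\in I}\mathbb Z\nu_i .$$
Let $U_I$ be the quotient of $P_I\times\mathfrak d$ in which $(p,\theta)\sim(p,\theta')$ when $\theta-\theta'\in\mathfrak d_p+\Lambda_I$.

Choose a complement $\mathfrak m$ to the span of $\Lambda_I$, and write $\theta=\theta_{\mathfrak m}+\sum\theta_i\nu_i$. The coordinates
$$\theta_{\mathfrak m},\qquad p|_{\mathfrak m},\qquad z_i=\sqrt{\ell_i(p)}\,e^{2\pi \sqrt{-1}\,\theta_i}$$
identify $U_I$ with an open subset of $\mathfrak m\times\mathfrak m^*\times\mathbb C^I$. This subset is contractible, as one sees by moving $p$ linearly to a relative interior point of the face. The form $\langle d\theta\wedge dp\rangle$ becomes the standard symplectic form. For $g\in C^\infty(P)$, the Hamiltonian flow of $g(p)$ is $(p,\theta)\mapsto(p,\theta+t\,dg_p)$. For $I'\subset I$, the natural map $U_{I'}\to U_I$ is the universal cover of the part lying over $P_{I'}$.

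Let $R$ be a quasilattice containing the $\nu_j$. Let $f:P\to\mathfrak d^*$ be smooth, and write $f^\xi=\langle f,\xi\rangle$. Define $M_f$ as the quotient of $P\times\mathfrak d$ by
$$(p,\theta)\sim(p,\theta')\iff\theta-\theta'\in\mathfrak d_p+R+\{df^q_p:q\in Q\}.$$
The group $D$ acts by $\xi\cdot[p,\theta]=[p,\theta+df^\xi_p]$. Put $\Phi[p,\theta]=f(p)$.

For $R=Q$ and $f=\mathrm{id}$, this is Prato's space $M(P,Q,\nu)$. The identification sends $[p,\sum t_j\nu_j]$ to the class of $(\sqrt{\ell_j(p)}\,e^{2\pi \sqrt{-1}\,t_j})_j$. Its charts $U_I/Q$ are affine, since $Q$ translates $\theta_{\mathfrak m}$ and rotates the $z_i$.

**Proposition 2.1.** *Suppose that $n\ge2$, that $R$ is dense, and that:*

*(a) for $\xi\ne0$, the function $f^\xi$ is not affine on any nonempty open set;*

*(b) for $q\in Q\setminus\{0\}$ and $r\in R$, the set $\{p\in\operatorname{int}P:df^q_p=r\}$ is countable.*

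*Then $M_f$ is a compact, connected, separated symplectic Prato quasifold, and the action is effective and Hamiltonian with moment map $\Phi$. A fibre $\Phi^{-1}(\mu)$ is connected if $f^{-1}(\mu)$ is.*

*Proof.* The group $G_I=(R/\Lambda_I)\times Q$ acts on $U_I$ by the time-one flows of the functions $\langle p,r\rangle+f^q(p)$. This action is smooth and symplectic, and $U_I/G_I$ is the open part of $M_f$ over $P_I$.

By (b), $G_I$ acts freely over the complement of a countable subset of $\operatorname{int}P$. That complement is connected because $n\ge2$. The free locus therefore contains a connected dense set, so it is itself connected and dense.

The overlap of the charts $I$ and $I'$ is, in both charts, the model $U_{I\cap I'}/G_{I\cap I'}$ in the sense of [P, Remark 1.2]. The change of charts lifts to the identity. Hence $M_f$ is a symplectic Prato quasifold. On each chart the action of $\xi$ lifts to the Hamiltonian flow of $f^\xi$, so $\Phi$ is a moment map.

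Suppose that $\xi$ acts trivially. For each interior $p$ there is $(r,q)$ with $df^{\xi-q}_p=r$. By Baire's theorem one pair works on an open set, and (a) gives $\xi=q$.

Since $R$ is dense, the open subsets of $M_f$ are exactly the preimages of the open subsets of $P$. The topological assertions follow. ∎

### 2.2. Collapsing a simple polytope onto $\Delta$

For $n=1$, Prato's space with normals chosen in $Q$ proves Theorem A. Let $n\ge2$.

Move the facets of $\Delta$ parallel to themselves by small generic amounts. This gives a simple polytope $P=\{\ell_j\ge0\}$ with the same normals $\nu_j$. By compactness, if the displacements are small enough, then

(†) whenever some facets of $P$ meet, the corresponding facets of $\Delta$ have a common vertex.

Fix a dense quasilattice $R$ containing the $\nu_j$. With $b$ running over the vertices of $\Delta$, the map
$$\sigma(\theta)=\frac{\sum_b e^{-\langle b,\theta\rangle}\,b}{\sum_b e^{-\langle b,\theta\rangle}}$$
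is a real analytic diffeomorphism $\mathfrak d\to\operatorname{int}\Delta$ [F, §4.2]. For a small affine map $u:\mathfrak d^*\to\mathfrak d$, define on $\operatorname{int}P$
$$\beta_u(p)=\sum_j\frac{\nu_j}{\ell_j(p)}+u(p),\qquad f_u=\sigma\circ\beta_u .$$

*The interior.* The derivative of $\beta_u$ is $-\sum\nu_j\otimes\nu_j/\ell_j^2+du$, which is negative definite for small $u$. For a fixed interior point $p_1$, we have $\langle p_1-p,\beta_u(p)\rangle\to\infty$ as $p\to\partial P$. So $\beta_u$ is a proper local diffeomorphism, hence a diffeomorphism onto $\mathfrak d$. Thus $f_u:\operatorname{int}P\to\operatorname{int}\Delta$ is an analytic diffeomorphism.

*The boundary.* Let $p_0\in\partial P$ lie on exactly the facets $j\in I$, and let $b_0$ be a vertex given by (†). Then $m_{bj}=\langle b-b_0,\nu_j\rangle\ge0$ for $j\in I$. Multiply the numerator and denominator of $f_u$ by $e^{\langle b_0,\beta_u\rangle}$. Near $p_0$, the weight of $b$ becomes a smooth positive function times
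$$\prod_{j\in I}e^{-m_{bj}/\ell_j(p)}.$$
Each factor extends smoothly across $\ell_j=0$, and the weight of $b_0$ is $1$. So $f_u$ extends smoothly to $P$, with image $\Delta$.

If $p_0$ is a vertex, then every $b\neq b_0$ has some $m_{bj}>0$. Hence $df_u(p_0)=0$.

*Fibres.* For $\mu\in\Delta$,
$$f_u^{-1}(\mu)=\bigcap_{\varepsilon>0}\overline{\{p\in\operatorname{int}P:|f_u(p)-\mu|<\varepsilon\}}.$$
This is a decreasing intersection of compact connected sets, so it is connected.

*Condition (a).* If $f_u^\xi$ is affine on an open set, it is affine on $P$ by analyticity. It is then constant, since $df_u$ vanishes at the vertices. Hence $\xi=0$.

*Condition (b).* Fix $q\ne0$ and an interior point $p$. Adding to $u$ an affine map $\delta$ with $\delta(p)=0$ changes $d(f_u^q)_p$ by $d\langle\sigma,q\rangle\circ d\delta$. This change is arbitrary, because $d\langle\sigma,q\rangle\neq0$. So $(u,p)\mapsto d(f_u^q)_p$ is a submersion. By parametric transversality, for almost every $u$, every $r\in R$ is a regular value of $p\mapsto d(f_u^q)_p$ for every $q\in Q\setminus\{0\}$. For such $u$, the sets in (b) are discrete.

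Proposition 2.1 now applies. Over $\operatorname{int}\Delta$, the map $\Phi$ is a submersion whose fibres are orbits, because $f_u$ is a diffeomorphism of the interiors. This proves Theorem A. ∎

## 3. Actions on affine quasifolds

In Sections 3 and 4, $X$ is a connected, separated affine quasifold with a smooth effective $D$-action whose orbits are closed. We regard it also as an action of $\mathfrak d$, and take stabilisers in $\mathfrak d$. A point is *free* if its stabiliser is $Q$. A subset of $X$ is *meagre* if its preimage in every chart is meagre. Fix a lattice $L\subset Q$ of rank $n$, and a compact set $C$ with $C+L=\mathfrak d$.

### 3.1. Lifts

We write charts as maps $\pi:V\to X$, with group $\Gamma$. A map $e:U\to X$ from a manifold is *étale* if it is locally a local diffeomorphism followed by a chart. Étale maps are open and have countable fibres.

Given étale maps $e$ and $e'$, a *lift of $\xi\in\mathfrak d$* is a locally defined smooth map $g$ with $e'\circ g=\xi\cdot e$. Lifts of $0$ are called *transitions*. We use two known facts ([IZP]; [KM, §2]).

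**(F1)** A transition from a connected open subset of $V$ into $V$ is the restriction of an element of $\Gamma$.

**(F2)** A local diffeomorphism of quasifolds has local lifts through any prescribed pair of corresponding points, and these lifts are local diffeomorphisms. In particular this holds for the action of $\xi$.

Since $\Gamma$ is countable and affine, they imply:

**(F3)** Two lifts of $\xi$ on a connected domain that have the same $1$-jet at one point are equal. A continuous family of lifts of a fixed $\xi$ is locally independent of the parameter.

The map $(\xi,u)\mapsto\xi\cdot e(u)$ lifts near $(0,u_0)$ to a smooth map $(\xi,u)\mapsto\varphi_\xi(u)$, and we may arrange $\varphi_0=\mathrm{id}$. Apply (F3) to the families $\varphi_{\xi+\eta}^{-1}\varphi_\xi\varphi_\eta$ and $\varphi_\xi^{-1}g\varphi_\xi$. This shows that $\varphi$ is a well-defined local action of $\mathfrak d$ on $U$, and that all lifts commute with it. We denote its vector fields by $\xi_U$ and call its orbits *leaves*.

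Call $u\in U$ *principal* if $e(u)$ is free and the only germ of a transition fixing $u$ is the identity. The second condition holds outside a meagre set, by (F1). Lifts preserve principal points. From (F3) we obtain:

**(F4)** If lifts $g,g'$ of $\xi,\xi'$ on a connected domain agree at a principal point, then $\xi-\xi'\in Q$ and $g=g'$.

### 3.2. Unique continuation

**Lemma 3.1.** *If a lift $g$ of $\xi$ has the $1$-jet of the identity at a point $v$, then $g$ is the identity near $v$, and $\xi\in Q$. The fixed set of any $\xi\notin Q$ is meagre.*

*Proof.* We use Bochner's averaging argument: a finite group or a circle of germs fixing $v$, with trivial linear parts, is trivial. Indeed, the average of the germs is an invariant local diffeomorphism.

Work in a chart. Let $E$ be the set of $\zeta\in\mathfrak d$ that have a lift with the $1$-jet of the identity at $v$. The germ $g_\zeta$ of this lift is unique. So $E$ is a group, and $\zeta\mapsto g_\zeta$ is a homomorphism that is trivial on $Q$. Let $E^\circ$ be the identity component of $\overline E$. Since $\overline E/L$ is a closed subgroup of a torus, $L\cap E^\circ$ spans $E^\circ$, and $E^\circ+L$ has finite index in $\overline E$.

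For small $\zeta\in\mathfrak d$, let $A_\zeta$ be the affine map with the same $1$-jet at $v$ as $\varphi_\zeta$. Put $H_\zeta=A_\zeta^{-1}\varphi_\zeta$, a smooth family on a fixed ball about $v$. If $\zeta\in E$, then $\varphi_\zeta g_\zeta^{-1}$ is a transition, so it equals $A_\zeta$ and lies in $\Gamma$. Thus $H_\zeta$ is a lift of $\zeta$ with germ $g_\zeta$.

By (F3), $H_\zeta H_{\zeta'}=H_{\zeta+\zeta'}$ on a fixed smaller ball, for small $\zeta,\zeta'\in E$. By continuity this also holds for small $\zeta,\zeta'\in E^\circ$. So $H$ is a local action of $E^\circ$ fixing $v$, with trivial linear part.

Its flows define a homomorphism from $E^\circ$ to germs at $v$. This homomorphism agrees with $\zeta\mapsto g_\zeta$ on $E\cap E^\circ$, because a dense subgroup of a vector space is generated by its small elements. It therefore factors through the torus $E^\circ/(L\cap E^\circ)$, and is trivial by averaging. Hence $g_\xi$ has finite order, and is trivial by averaging again.

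Next suppose that $\xi$ acts trivially on a nonempty open set, and let $Y$ be the largest such set. Let $x\in\overline Y$. Then $x$ and $\xi x$ have no disjoint neighbourhoods, so they lie in the same chart. Choose a lift $g:O\to V$ of $\xi$ on a ball about a point over $x$. On some open subset of $O$ it equals an element of $\Gamma$, which we may take to be the identity. The set where $g$ has the $1$-jet of the identity is then nonempty and closed, and it is open by the first part. Thus $g=\mathrm{id}$ and $x\in Y$. So $Y=X$, and $\xi\in Q$ by effectiveness.

Finally, the fixed set of $\xi$ is locally a union of closed sets $\{g=\gamma\}$, with $\gamma\in\Gamma$. If $\xi\notin Q$, these have empty interior. ∎

### 3.3. Tubes

**Lemma 3.2.** *The space $X/D$ is Hausdorff. For any étale $e$ and any $y\in X$, the set $e^{-1}(Dy)$ is a closed submanifold whose components are leaves.*

*Proof.* The action $\mathfrak d\times X\to X$ is jointly continuous, since charts are open maps. Let $y\notin Dx$. As $Dx$ is closed and $X$ is separated, $y$ and any $\xi x$ have disjoint neighbourhoods. Compactness of $C$ gives open sets $A\ni x$ and $A'\ni y$ with $CA\cap A'=\emptyset$. Then $DA\cap DA'=\emptyset$.

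Each leaf in the closed set $e^{-1}(Dy)$ meets the fibre over $\xi y$ for some $\xi$ in a fixed countable dense subset of $\mathfrak d$. So the set is a countable union of leaves, hence of compact discs in leaves. By Baire's theorem, it coincides with one such disc near some point. By (F2), the same local description holds at all its points. ∎

Let $x=\pi(v)$. Put $\mathfrak h=\{\xi:\xi_V(v)=0\}$, and choose a complement $\mathfrak m$. We call $x$ *regular* if $\mathfrak h=0$. The point $x$ is fixed exactly when $\mathfrak h=\mathfrak d$.

By Lemma 3.2, there is a small closed disc $\overline B\subset V$ centred at $v$ such that:

- $\overline B\cap\pi^{-1}(Dx)=\{v\}$;
- along $\overline B$, the fields of $\mathfrak m$ are independent and span a complement to its tangent space.

The set $D\pi(\partial B)$ is closed, because $X/D$ is Hausdorff. Let the *slice* $S$ be the component of $v$ in the open subset $B\setminus\pi^{-1}(D\pi(\partial B))$ of $B$. The *tube* at $x$ is the étale map
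$$\tau:U=\mathfrak m\times S\to X,\qquad \tau(\eta,s)=\eta\cdot\pi(s).$$

On $U$, the subspace $\mathfrak m$ acts by translations. So all the fields $\xi_U$ are translation invariant and project to $S$. For $s\in S$, the set $B\cap\pi^{-1}(D\pi(s))$ is closed in $\overline B$, hence compact. By Lemma 3.2 applied to $\mathfrak m\times B$, it is a submanifold whose components are projected leaves. Consequently:

**(T)** The fields $\xi_U$ are complete, so $\mathfrak d$ acts on $U$ and $\tau$ is equivariant. The induced action on $S=U/\mathfrak m$ has compact orbits. If $x$ is regular, then $S$ contains only finitely many points over each $D$-orbit.

## 4. The slice theorem

Let $X_0$ be the largest open subset of $X$ in which the non-free points form a meagre set. It is $D$-invariant, and principal points are dense over it.

**Proposition 4.1.** *Every fixed point lies in $X_0$.*

*Proof.* Take $v=0$. Here $\mathfrak m=0$, and $S$ is a bounded component of a $\Gamma$-invariant open subset of $V$. Also, $v$ is the only point of $S$ over $x$. So $\gamma S$ meets $S$ if and only if $\gamma$ lies in the stabiliser $\Gamma_v$, and then $\gamma S=S$. In particular $\Gamma_v$ is a bounded linear group.

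Let $\rho_\xi$ be the action of $\xi$ on $S$, and put $A_\xi=d\rho_\xi(0)$. Both commute with $\Gamma_v$. For $q\in Q$, (F1) gives $\rho_q=A_q\in\Gamma_v$. Since $\mathfrak d=C+L$, the representation $A$ is bounded, so it is diagonalisable over $\mathbb C$.

The family $A_{-\xi}\rho_\xi$ is $L$-periodic in $\xi$. Its average
$$F=\int_{\mathfrak d/L}A_{-\xi}\,\rho_\xi\,d\xi$$
satisfies $dF(0)=\mathrm{id}$, $F\rho_\xi=A_\xi F$, and $F\gamma=\gamma F$ for $\gamma\in\Gamma_v$.

Suppose that $\xi$ fixes $\pi(s)$. Then $A_\xi F(s)=\gamma F(s)$ for some $\gamma\in\Gamma_v$. If $F(s)$ has a nonzero component in every weight space of $A$, then $A_\xi$ acts on each weight space by an eigenvalue of $\gamma$. So $A_\xi$ belongs to a finite set determined by $\gamma$.

It follows that, for $F(s)$ outside countably many proper subspaces, we must have $A_\xi=\gamma$. Lemma 3.1 applied to $\gamma^{-1}\rho_\xi$ then gives $\xi\in Q$. ∎

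**Proposition 4.2.** *Every regular point of $\overline{X_0}$ lies in $X_0$.*

*Proof.* Let $x=\pi(v)$ be such a point, with tube $\mathfrak d\times S$. The slice contains principal points arbitrarily close to $v$. Let $\Sigma$ be the stabiliser of $x$, and put $J=\overline\Sigma$.

*Step 1: the derivatives at $v$ of all lifts fixing $v$ form a bounded group.*

In the tube, such a lift commutes with translations. So it has the form
$$g(\eta,s)=(\eta+c(s),\psi(s)),$$
with $\psi$ injective near $v$. This formula defines a lift for all $\eta$.

Let $S'$ be the slice of a smaller disc contained in the domain of $\psi$. Since $\psi$ fixes $v$ and preserves preimages of $D$-orbits, $\psi(S')\subset S'$. Choose a principal point $s\in S'$. By (T), $\psi^N(s)=s$ for some $N\ge1$. By (F4), $g^N$ is a translation of $\mathfrak d\times S'$. It fixes $(0,v)$, so it is the identity.

The derivatives therefore form a torsion linear group. By Schur's theorem [CR, §36], such a group is conjugate to a subgroup of the unitary group, and so is bounded.

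*Step 2: $J/\overline Q$ is finite.*

For small $\xi\in\Sigma$, choose $\gamma\in\Gamma$ with $\gamma v=\varphi_\xi(v)$, and put $g_\xi=\gamma^{-1}\varphi_\xi$. These lifts are defined on a fixed ball and fix $v$. By Step 1, the linear parts of the maps $\gamma^{-1}$ are bounded. So the $g_\xi$ are uniformly Lipschitz.

Fix a principal point $s\in S$ very close to $v$. Then $g_\xi(s)=\varphi_\eta(s')$, where $\eta$ is small and $s'\in S$. By (T), there are only finitely many possibilities for $s'$.

Suppose that $\xi_1$ and $\xi_2$ give the same $s'$. By (F4), the lifts $\varphi_{-\eta_1}g_{\xi_1}$ and $\varphi_{-\eta_2}g_{\xi_2}$ agree on a ball containing $s$ and $v$, and $\xi_1-\eta_1\equiv\xi_2-\eta_2$ modulo $Q$. Evaluating at $v$ gives $\eta_1=\eta_2$, so $\xi_1\equiv\xi_2$.

Thus the small elements of $\Sigma$ lie in finitely many cosets of $Q$. So $J/\overline Q$ is a discrete subgroup of the torus $\mathfrak d/\overline Q$, and is finite.

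*Step 3: all points near $x$ have stabiliser contained in $J$.*

If $\xi\notin J$, then $\tau((\mathfrak d\setminus J)\times S)$ is a neighbourhood of $\xi x$ that does not contain $x$. Hence $x$ and $\xi x$ have disjoint neighbourhoods.

Choose an open neighbourhood $\Omega$ of $0$ in the torus $\mathfrak d/J$ that contains no nontrivial subgroup. By compactness, there is an open set $A\ni x$ with $\xi A\cap A=\emptyset$ for every $\xi\in C$ whose class is not in $\Omega$. The stabiliser of any point of $A$ therefore maps into $\Omega$, and so maps to $0$.

*Step 4: reduction to affine maps.*

Let $W$ be the identity component of $\overline Q$. Then $\overline Q=Q+W$, and $Q\cap W$ is dense in $W$. Let $O$ be a small ball about $v$, lying over regular points of $A$.

For small $q\in Q\cap W$, the map $\varphi_q|_O$ comes from $\Gamma$. By density, $\varphi_w|_O$ is affine for all small $w\in W$. These maps generate a homomorphism $\rho:W\to\mathrm{Aff}(\mathbb R^k)$, and $\rho(Q\cap W)\subset\Gamma$.

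Let $u\in O$ and $w\in W$. Write $w=q+w_1$, with $q\in Q\cap W$ and $w_1$ so small that $\varphi_{w_1}u\in O$. Then $\rho(w)u=\rho(q)\varphi_{w_1}u$ lies in $V$, over $w\cdot\pi(u)$. So $w$ fixes $\pi(u)$ if and only if
$$\rho(w)u=\gamma u\tag{4.1}$$
for some $\gamma\in\Gamma$. In that case $\gamma^{-1}\rho(q)$ takes a point of $O$ into $O$ and preserves the fields of $W$, which are affine on $O$. Hence $\gamma$ commutes with $\rho(W)$.

*Step 5: for $u\in O$ outside a meagre set, (4.1) implies $w\in Q$.*

Fix $\gamma\in\Gamma$ commuting with $\rho(W)$. Regard affine maps as linear maps acting on the vectors $\hat u=(u,1)$. Decompose $\mathbb C^{k+1}$ into joint generalised eigenspaces of $\gamma$ and $\rho(W)$. For $u$ outside finitely many proper affine subspaces, all components of $\hat u$ are nonzero. For such $u$, (4.1) forces $\gamma^{-1}\rho(w)$ to be unipotent.

The elements $w$ with this property form countably many cosets $w_0+W_0$ of the subspace
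$$W_0=\{w\in W:d\rho(w)\text{ is nilpotent}\}.$$
Fix one coset, and put $Z=\log(\gamma^{-1}\rho(w_0))$. A nilpotent operator kills a vector exactly when its exponential fixes it. So for $w=w_0+w'$ with $w'\in W_0$, equation (4.1) reads
$$Z\hat u+d\rho(w')\hat u=0.$$

The map $w'\mapsto d\rho(w')\hat u$ is injective for $u\in O$, by regularity. Solvability for $w'$ is therefore the vanishing of certain minors, which are polynomials in $u$. There are two cases.

- The equation is solvable only on a nowhere dense subset of $O$. We discard that subset.
- It has a unique solution $w'(u)$ for every $u\in O$, depending analytically on $u$. Then $w_0+w'(u)$ fixes $\pi(u)$. Since $O$ meets $\pi^{-1}(X_0)$, this function takes values in $Q$ on a non-meagre set. It thus equals a single $q\in Q$ on an open set, and hence on all of $O$.

There are only countably many choices of $\gamma$ and of the coset, so Step 5 follows.

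*Conclusion.* Let $N=|J/\overline Q|$. Let $u\in O$ be outside the meagre set of Step 5, and suppose that $\xi$ fixes $\pi(u)$. By Step 3, $N\xi\in Q+W$. By Step 5, $N\xi\in Q$. The group $\frac1NQ$ is countable, so by Lemma 3.1 we have $\xi\in Q$ once $u$ avoids a further meagre set. Thus $x\in X_0$. ∎

**Theorem 4.3 (slice theorem).** *Suppose that $X_0\ne\emptyset$, which holds if there is a fixed point. Then $X_0=X$. In every tube, the kernel of the $\mathfrak d$-action is a lattice $\Lambda$ of $\mathfrak h$ contained in $Q$. Thus the action on the tube is an effective action of $\mathfrak m\times(\mathfrak h/\Lambda)$.*

*Proof.* Let $x\in\overline{X_0}$. Its tube $U$ contains a principal point $u$. Let $\Lambda$ be the stabiliser of $u$ for the action on $U$. By (F4), $\Lambda$ lies in $Q$ and acts trivially on $U$. In particular it fixes $(0,v)$, so $\Lambda\subset\mathfrak h$.

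The group $\Lambda$ is closed and countable, hence discrete. The orbit of the image of $u$ in $S$ is $\mathfrak d/(\mathfrak m+\Lambda)=\mathfrak h/\Lambda$, and it is compact by (T). So $\Lambda$ is a lattice in $\mathfrak h$.

Suppose that the field of $\eta+\zeta$ vanishes at a point of $U$, where $\eta\in\mathfrak m$ and $\zeta\in\mathfrak h$. Then the translates of that point by $\mathbb R\eta$ stay in a compact torus orbit, so $\eta=0$. Hence the regular locus $U_{\rm reg}$ is the set where the torus $\mathfrak h/\Lambda$ has finite stabiliser.

This torus acts effectively on the connected manifold $U$. So the complement of $U_{\rm reg}$ is a locally finite union of submanifolds of codimension at least $2$. Thus $U_{\rm reg}$ is open, dense and connected.

The set $U_{\rm reg}\cap\tau^{-1}(X_0)$ is nonempty and open, and it is closed in $U_{\rm reg}$ by Proposition 4.2. It therefore equals $U_{\rm reg}$. As $U\setminus U_{\rm reg}$ is meagre, $\tau(U)\subset X_0$. So $X_0$ is closed, and $X_0=X$. ∎

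## 5. Proofs of Theorems B and C

### Proof of Theorem B

Proposition 4.1 gives (1)⇒(2).

For (3)⇒(1), let $\Phi(x)$ be a vertex. Then $\langle\Phi,\xi\rangle$ is minimal at $x$ for an open cone of vectors $\xi$. So all the fields vanish over $x$, and $x$ is fixed.

Assume (2), and apply Theorem 4.3 at a point $x$. Dividing the tube by a lattice in $\mathfrak m$ gives a symplectic manifold with a Hamiltonian torus action. The base point has stabiliser $\mathfrak h/\Lambda$. Apply the local normal form for torus actions [GS] and lift it back to the tube. It identifies an invariant neighbourhood $U'$ of $\mathfrak m\times\{v\}$ with an open subset of $\mathfrak m\times\mathfrak m^*\times\mathbb C^l$, on which
$$\Phi\circ\tau(\theta,y,z)=\Phi(x)+y+\sum_{i=1}^l|z_i|^2\alpha_i.\tag{5.1}$$
Here $\mathfrak d^*=\mathfrak m^*\oplus\mathfrak h^*$, and the $\alpha_i$ are the weights of $\mathfrak h/\Lambda$. We take $U'$ to be defined by requiring $(y,|z_1|^2,\dots,|z_l|^2)$ to lie in a small box.

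Call a map into $\mathfrak d^*$ *convex* if any two points of its domain are joined by a path whose image runs weakly monotonically along a segment. The map (5.1) is convex: move linearly in $(y,|z_i|^2)$, and then in the angles. It is also open onto a neighbourhood of $\Phi(x)$ in a polyhedral cone, since a linear map is open from a polyhedral cone onto its image. Both properties pass to the induced map on the open image of $U'$ in $X/D$.

We now use the local-to-global theorem of Condevaux–Dazord–Molino, in the form given in [BK]:

> Let a continuous map from a compact connected Hausdorff space to $\mathbb R^n$ be given. If each point has an open neighbourhood on which the map is convex and open onto its image, then the whole map is convex and open onto its image.

By Lemma 3.2, this applies to $X/D$. So $\Phi(X)$ is compact, convex and locally polyhedral, and hence is a polytope. This proves (3).

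The theorem also shows that $\Phi$ is open onto its image. The fibres in $X/D$ are connected, and orbits are connected, so the fibres in $X$ are connected. We saw above that vertices are images of fixed points. Freeness outside a meagre set is part of Theorem 4.3. ∎

### Proof of Theorem C

*The polytope and its normals.* If $\dim X=2n$, then $l=\dim\mathfrak h$ in (5.1). The torus $\mathfrak h/\Lambda$ acts effectively, so the $\alpha_i$ are dual to a basis $\nu_1,\dots,\nu_l$ of $\Lambda\subset Q$. Thus (5.1) separates the orbits in $U'$.

The map $X/D\to\Delta$ is then locally injective with connected fibres, so it is a homeomorphism. Near $\Phi(x)$, the polytope is the cone $\{\mu:\langle\mu-\Phi(x),\nu_i\rangle\ge0\text{ for all }i\}$. Hence $\Delta$ is simple.

Over the relative interior of a facet, $\mathfrak h$ is a line. The corresponding $\nu_i$ is the inward generator of the group of $\xi\in\mathfrak h$ whose time-one flow has trivial germ at the point. This description is independent of the chart, and the model shows that it is locally constant. So each facet has a well-defined normal $\nu_j\in Q$, and these normals are isomorphism invariants.

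*Local isomorphism.* In the notation of §2.1 with $P=\Delta$, the space $U'$ is the part of some $U_I$ over a neighbourhood $\mathcal O$ of $\Phi(x)$. Its image under $\tau$ is $\Phi^{-1}(\mathcal O)$.

Suppose that $\tau(u)=\tau(u')$. Take a transition $g$ with $g(u)=u'$, on a connected domain, and a principal point $u_1$ of that domain. Since $g$ preserves the moment map, $g(u_1)=\xi u_1$ for some $\xi$. By (F4), $\xi\in Q$ and $u'=\xi u$.

So $\tau$ induces an isomorphism $U'/Q\to\Phi^{-1}(\mathcal O)$. Thus $X$ and $M=M(\Delta,Q,\nu)$ are isomorphic locally over $\Delta$.

*Gluing.* We follow Lerman–Tolman [LT, §7]. Let $\mathcal A$ be the sheaf on $\Delta$ of equivariant symplectomorphisms of $M$ that preserve the moment map. Time-one flows give a homomorphism
$$C^\infty_\Delta\to\mathcal A,\qquad g\mapsto\big([p,\theta]\mapsto[p,\theta+dg_p]\big).$$
Its kernel is the constant sheaf $\mathbb R\times Q$ of affine functions with linear part in $Q$.

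We check that it is surjective on stalks. Take an automorphism defined near $\mu\in\Delta$, and let $I$ be the set of facets containing $\mu$. After composing with an element of $D$, we may assume that it fixes $[\mu,0]$. By (F2), it lifts to a symplectic germ on $U_I$ that fixes $(\mu,0)$ and preserves $p$. This germ commutes with the local action, so it extends equivariantly over a neighbourhood of $\mu$.

After division by a lattice in $\mathfrak m$, it becomes an automorphism of a symplectic toric manifold that preserves each orbit. Such an automorphism is, locally on the orbit space, the time-one flow of a smooth function of the moment map ([D]; [LT, §7]). A deck translation only adds a linear function. This proves surjectivity.

Hence $\mathcal A$ is abelian. Since $C^\infty_\Delta$ is fine and $\Delta$ is contractible,
$$H^1(\Delta,\mathcal A)\cong H^2(\Delta,\mathbb R\times Q)=0.$$
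So the local isomorphisms can be adjusted to agree on overlaps, which gives $X\cong M$.

*Converse.* The space $M(\Delta,Q,\nu)$ is compact, connected, affine and separated, by §§1 and 2.1. Its orbits are the fibres of the moment map, so they are closed. The action is free over the interior and has fixed points over the vertices. The charts $U_I$ show that its normals are the $\nu_j$. ∎

## 6. The hypotheses are needed

**Example 6.1 (affine charts).** Let $\mathfrak d^*=\mathbb C$, let $P$ be the triangle with vertices $1+i$, $1-i$ and $2$, and let $f(p)=p^2$. Every nonzero component of $f$ is a nondegenerate quadratic form, so Proposition 2.1 applies. Since $f$ is an embedding on $P$, the orbits of $M_f$ are the fibres of $\Phi$, and are closed. There are fixed points over the vertices. But the moment image contains $\pm2i$ and not $0$. So Theorems B and C fail for Prato quasifolds.

**Example 6.2 (separatedness).** Take two copies of the toric manifold $S^2\times S^2$, with moment squares $[0,2]^2$ and $[1,3]^2$. Glue them over $(1,2)^2$ using action–angle coordinates. The result is a compact connected non-Hausdorff manifold, and so an affine quasifold. It has closed orbits and fixed points, and its moment image is not convex.

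**Example 6.3 (fixed points and closed orbits).** This adapts the contact and geodesic examples of [LS, HS]. Put $Q_r=(\mathbb Z+\sqrt2\,\mathbb Z)^r$. Let $X_k$ be the space $T^*S^k$ of oriented lines in $\mathbb R^{k+1}$, divided by the translations in $Q_{k+1}$.

Over a coordinate hemisphere, write lines as $t\mapsto(a+tb,t)$. The translation $(q',q_0)$ acts by $(a,b)\mapsto(a+q'-q_0b,\,b)$, so $X_k$ is an affine quasifold. Its open sets are the preimages of the open subsets of $S^k$. Hence it is compact, connected and separated.

The quasitorus $\mathbb R^{k+1}/Q_{k+1}$ acts effectively with closed orbits. The moment map is the direction of the line, and its image is $S^k$. So conditions (1)–(3) of Theorem B are not automatic.

Now restrict the action to $\mathbb R^k/Q_k$, which has half the dimension of $X_k$. The moment image becomes the round unit ball, and the orbits over its boundary are not closed. For $k=1$ there are fixed points and the image is an interval, but the interior fibres are disconnected. So closedness of orbits cannot be dropped from Theorem B or Theorem C.
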